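# A short proof that small random panels have near-optimal distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Micha and Peters proved that a uniformly random panel of $O(\varepsilon^{-2}\ln(m/\varepsilon))$ agents, choosing among $m$ alternatives in a metric space, has expected distortion at most $1+\varepsilon$. We give a short, self-contained proof that treats all alternatives by a single estimate. It also gives a stronger bound: $18\,\varepsilon^{-2}\ln m$ agents suffice. A small addition improves their panel size for Fair Greedy Capture from $O(\varepsilon^{-3}\ln(m/\varepsilon))$ to $O(\varepsilon^{-2}\ln m)$.

## 1. Setting and results

A set $N$ of $n$ agents and a set $C$ of $m$ alternatives lie in a pseudometric space with distance $d$. The social cost of $a\in C$ is
$$\mathrm{SC}(a)=\sum_{i\in N}d(i,a).$$
Let $o$ be an alternative of minimum social cost. A nonempty panel $P\subseteq N$ chooses an alternative $c(P)$ minimizing $\sum_{i\in P}d(i,a)$, with ties broken arbitrarily. The *ex-ante distortion* of a random panel on this instance is
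$$R=\frac{\mathbb E\,[\mathrm{SC}(c(P))]}{\mathrm{SC}(o)}.$$

If $\mathrm{SC}(o)=0$, then all agents, and hence $c(P)$, are at distance $0$ from $o$, so every panel chooses optimally. Every panel also chooses optimally if $m=1$. We therefore assume $\mathrm{SC}(o)>0$ and $m\ge2$. If a prescribed panel size exceeds $n$, we take $P=N$, which gives $R=1$.

### Previous results

The main theorem of Caragiannis, Micha and Peters [3, Theorem 4] is the following.

> For every $\varepsilon\in(0,1]$ and every $m$, there is $k=O(\varepsilon^{-2}\ln(m/\varepsilon))$ such that a uniformly random panel of size $k$ has $R\le1+\varepsilon$ on every instance with $m$ alternatives.

To my knowledge, this is the best previous bound and theirs is the simplest previous proof. That proof divides the alternatives into three classes according to the ratio $\mathrm{SC}(a)/\mathrm{SC}(o)$.

- Ratios up to $1+\varepsilon/2$ are harmless.
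- Ratios between $1+\varepsilon/2$ and $73$ are handled by citing Serfling's concentration inequality [8].
- Larger ratios need a separate argument, with two lemmas, a bound on the mode of a hypergeometric distribution, and estimates of binomial coefficients.

They also show that every selection rule needs $\Omega(\varepsilon^{-2}\ln m)$ agents when $\varepsilon\le1/30$ and $m$ and $n$ are sufficiently large [3, Theorem 8].

Earlier, Indyk [6] compared candidate 1-medians by their costs on a random sample (see also Thorup [9]). This gives a $(1+\varepsilon)$-approximation with high probability. Such a guarantee does not by itself bound $R$, because the cost ratio on the failure event can be arbitrarily large. Meir, Sandomirskiy and Tennenholtz [7] proved distortion $1+O(k^{-1/2})$ for binary issues. After [3], Brustle, Fioravanti, Ponitka and Vollen [2] obtained panel size $O(\varepsilon^{-2}\,t\log(1/\varepsilon))$ in spaces of Assouad dimension $t$.

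### What is new

**Theorem 1.** *Let $P$ be a uniformly random $k$-element subset of $N$, where $2\le k\le n$. On every instance with $m$ alternatives,*
$$\frac{R-1}{R+1}\le\sqrt{\frac{2\ln m}{k}}.$$
*In particular, $R\le1+\varepsilon$ whenever $\varepsilon\in(0,1]$ and $k\ge18\,\varepsilon^{-2}\ln m$.*

Theorem 1 implies the main theorem of [3] in the same model, with sampling without replacement and arbitrary tie-breaking. It also removes the $\ln(1/\varepsilon)$ term.

The main contribution is the proof, which is all in Section 2. It has no classes of alternatives and cites no concentration inequality. We show that an alternative costing $r$ times the optimum is chosen with probability at most
$$\left(\frac{4r}{(1+r)^2}\right)^{k/2}.$$
The reciprocal of this bound is convex in $r$, so Jensen's inequality finishes the proof.

Section 3 extends the argument to Fair Greedy Capture. It is not needed for Theorem 1.

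## 2. Proof of Theorem 1

A bar denotes an average over all $n$ agents. The only fact we need about sampling is Maclaurin's classical inequality [4]. We include its standard proof.

**Lemma 2.** *For all $y_1,\dots,y_n\ge0$ and a uniformly random $k$-element subset $P$, we have $\mathbb E\prod_{i\in P}y_i\le\bar y^{\,k}$.*

*Proof.* If the numbers are not all equal, pick $y_i<\bar y<y_j$. By symmetry, the expectation has the form $\alpha+\beta(y_i+y_j)+\gamma y_iy_j$, where $\alpha,\beta,\gamma\ge0$ depend only on the other numbers. Replace $(y_i,y_j)$ by $(\bar y,\ y_i+y_j-\bar y)$. This preserves their sum and raises their product by $(\bar y-y_i)(y_j-\bar y)$, so the expectation does not decrease. After at most $n$ such steps, all the numbers equal $\bar y$. ∎

Write $r_a=\mathrm{SC}(a)/\mathrm{SC}(o)\ge1$ and
$$\varphi(r)=\frac{(1+r)^2}{4r}=\frac14\Bigl(r+2+\frac1r\Bigr).$$

**Step 1. Every alternative $a$ satisfies $\Pr[c(P)=a]\le\varphi(r_a)^{-k/2}$.**

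Let $r=r_a$ and $D=d(a,o)$. Since $\varphi(1)=1$, we may assume $r>1$, which implies $D>0$. Define agent $i$'s fractional vote for $a$ against $o$ by
$$t_i=\frac12+\frac{d(i,o)-d(i,a)}{2D}.$$
The triangle inequality gives both $t_i\in[0,1]$ and $nD\le\mathrm{SC}(a)+\mathrm{SC}(o)$. Hence
$$\bar t=\frac12-\frac{\mathrm{SC}(a)-\mathrm{SC}(o)}{2nD}\le\frac12-\frac{r-1}{2(r+1)}=\frac1{r+1}.$$

Put $y_i=r^{t_i}$. Convexity of $t\mapsto r^t$ on $[0,1]$ gives $y_i\le1+(r-1)t_i$, so $\bar y\le 2r/(r+1)$.

If $c(P)=a$, then $\sum_{i\in P}t_i\ge k/2$, that is, $\prod_{i\in P}y_i\ge r^{k/2}$. By Markov's inequality and Lemma 2,
$$\Pr[c(P)=a]\le r^{-k/2}\,\mathbb E\prod_{i\in P}y_i\le r^{-k/2}\Bigl(\frac{2r}{r+1}\Bigr)^k=\varphi(r)^{-k/2}.$$

**Step 2. Sum over the alternatives.**

The function $\varphi$ is positive and convex on $[1,\infty)$. Since $k\ge2$, the function $\varphi^{k/2}$ is convex too. As $R=\mathbb E[r_{c(P)}]$, Jensen's inequality and Step 1 give
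$$\varphi(R)^{k/2}\le\sum_{a\in C}\Pr[c(P)=a]\,\varphi(r_a)^{k/2}\le m.$$

Let $\delta=(R-1)/(R+1)$. Then $\varphi(R)=1/(1-\delta^2)\ge e^{\delta^2}$, so $k\delta^2/2\le\ln m$. This is the first claim.

If $\varepsilon\le1$ and $k\ge18\,\varepsilon^{-2}\ln m$, then $\delta\le\varepsilon/3\le\varepsilon/(2+\varepsilon)$, which gives $R\le1+\varepsilon$. ∎

### Why the case analysis disappears

A Gaussian-type tail inequality, such as the one used in [3], bounds the probability of choosing $a$ by
$$\exp\left(-\frac k2\Bigl(\frac{r_a-1}{r_a+1}\Bigr)^2\right).$$
This never falls below $e^{-k/2}$, however large $r_a$ is. It therefore cannot control the expected cost of very bad alternatives, and a second argument is needed for them. The bound in Step 1 keeps decaying, like $(4/r_a)^{k/2}$. We pass to the Gaussian form only after averaging over the alternatives.

The individual tools are standard. Both uses of the triangle inequality appear in [3]. The exponential-moment calculation is the Chernoff–Hoeffding method [5] at threshold $1/2$. Step 2 follows the usual way of bounding an expected maximum by Jensen's inequality [1, §2.5]. What is new is to express the bound through the cost ratio alone and to use its convexity.

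## 3. An extension to Fair Greedy Capture

Let $q=\lceil n/k\rceil$ and $g=\lfloor n/q\rfloor$, so that $1\le g\le k$. Fix any partition of $N$ into groups $G_1,\dots,G_g$ of size $q$ and a remainder $B$ of size less than $q$. If $g=k$, then $B$ is empty. Draw a panel in two stages.

1. Independently choose one uniformly random member of each group. Independently of these draws, choose at most one member of $B$, each with probability $1/q$.
2. Fill the panel to size $k$ with a uniformly random subset of the agents not yet chosen.

Fair Greedy Capture is due to Ebadian and Micha. The version analyzed in [3, Algorithm 1] is this procedure with a partition computed from the distances between agents. As in the analysis there, ties in forming the groups are broken independently of the draws. It is shown in [3, Section 6] that $O(\varepsilon^{-3}\ln(m/\varepsilon))$ agents suffice, using a separate theorem that every panel it can produce has distortion at most $127$. The following result needs neither that theorem nor any property of the partition.

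**Theorem 3.** *For $4\le k\le n$ and every such partition, the two-stage panel satisfies*
$$\frac{R-1}{R+1}\le\sqrt{\frac{2\ln(11m)}{k-2}}.$$
*In particular, $R\le1+\varepsilon$ whenever $\varepsilon\in(0,1]$ and $k\ge2+18\,\varepsilon^{-2}\ln(11m)$.*

*Proof.* We may assume $k<n$. We first prove a substitute for Lemma 2: for all $y_1,\dots,y_n\in[1,r]$,
$$\mathbb E\prod_{i\in P}y_i\le e\,r\,\bar y^{\,k}.\tag{1}$$

Condition on the outcome of the first-stage draw from $B$. This fixes the number $K\in\{g,g+1\}$ of agents chosen in the first stage, and the number $h=k-K$ chosen in the second.

The conditional law of $P$ is invariant under swapping two members of the same group. We can therefore apply the replacement argument of Lemma 2 inside each group, with the group's mean in place of $\bar y$. This preserves $\bar y$ and does not decrease the conditional expectation. So we may assume that $y$ takes a constant value $u_j$ on each $G_j$. Then
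$$U:=u_1+\dots+u_g\le\frac{n\bar y}{q}\le(g+1)\bar y.$$

The first stage contributes a factor of at most $r\,u_1\cdots u_g$ to the product. Whatever its outcome, the mean of $y$ over the $n-K$ remaining agents is at most
$$v:=\frac{n\bar y-U}{n-K}.$$
By Lemma 2 applied to the second stage, the conditional expectation is at most $r\,u_1\cdots u_g\,v^h$.

Put $\rho=h/(n-K)\in[0,1]$ and $\ell=g+h$, so that $1\le\ell\le k$. Since $n-g-1\le n-K$,
$$U+hv=(1-\rho)U+\rho n\bar y\le\bigl(g+1+\rho(n-g-1)\bigr)\bar y\le(\ell+1)\bar y.$$
The AM–GM inequality and $\bar y\ge1$ now give
$$u_1\cdots u_g\,v^h\le\Bigl(1+\frac1\ell\Bigr)^{\ell}\bar y^{\,\ell}\le e\,\bar y^{\,k}.$$
Averaging over the draw from $B$ proves (1).

The numbers $y_i=r^{t_i}$ in Step 1 lie in $[1,r]$, so we can repeat that step with (1) in place of Lemma 2. Since $r\le4\varphi(r)$ and $4e<11$,
$$\Pr[c(P)=a]\le e\,r_a\,\varphi(r_a)^{-k/2}\le11\,\varphi(r_a)^{-(k-2)/2}.$$
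Step 2, with $k-2$ in place of $k$ and $11m$ in place of $m$, gives both claims. ∎

By the lower bound of [3], the panel sizes in Theorems 1 and 3 are optimal up to a constant factor wherever that bound applies.
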